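\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}
\newtheorem*{introill}{Theorem \ref{illfounded}}
\newtheorem*{introanti}{Theorem \ref{antichain}}
\newtheorem*{introemb}{Theorem \ref{embedding}}
\newtheorem*{introfin}{Theorem \ref{modfin}}

\newcommand{\w}{\omega}
\newcommand{\Pw}{\mathcal{P}\omega}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\p}{\mathsf{P}}
\newcommand{\q}{\mathsf{Q}}
\newcommand{\Pemb}{\mathbb{P}_{\mathrm{emb}}}
\newcommand{\Dw}{D_\omega(\mathbf{\Sigma}^0_1)(\Pw)}
\newcommand{\Dtwo}{\mathbf{\Delta}^0_2(\Pw)}
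\DeclareMathOperator{\Pred}{Pred}

\title{\textbf{A short proof that the Wadge order on the Scott domain is not a well-quasi-order}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Duparc and Vuilleumier showed that the differences of $\w$ open subsets of the Scott domain contain infinite descending chains and infinite antichains under continuous reducibility, and that a class $\Pemb$ of 2-colored posets embeds into the $\mathbf{\Delta}^0_2$-degrees. We give short proofs of these three theorems from the definitions. The chains and the antichains come from a single construction: fix a row of finite blocks in which only neighbors overlap, and collect their subsets of odd size. A counting argument determines when one such collection reduces to another, and it yields an embedding of the whole of $\mathcal{P}(\w)/\mathrm{fin}$. The embedding of $\Pemb$ is obtained by retracting the Scott domain onto each poset with a top element adjoined.\\
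\emph{Keywords}: Scott domain, Wadge reducibility, well-quasi-order, difference hierarchy, retraction.\\
\emph{Mathematics Subject Classification}: 03E15, 06A07, 06B35, 54H05.
\end{abstract}

\section{Introduction}

For subsets $A$ and $B$ of a topological space, one writes $A\leq_w B$ when $A$ is the preimage of $B$ under a continuous map from the space to itself. This relation is the \emph{Wadge order} \cite{Wad84}. On the Borel subsets of a zero-dimensional Polish space it is a well-quasi-order, that is, it has no infinite strictly decreasing sequence and no infinite antichain. Hertling \cite{Her96} found both on the real line, and Schlicht \cite{Sch18} found uncountable antichains in every metric space of positive dimension.

Among non-metrizable spaces the basic example is the \emph{Scott domain} $\Pw$ \cite{Sco76}, which is universal for the quasi-Polish spaces of de Brecht \cite{dB13}. Selivanov \cite{Sel05} described its Wadge order on the finite levels of the difference hierarchy, where it is a well-quasi-order, and produced antichains of size four among its $\mathbf{\Delta}^0_2$ sets. Becher and Grigorieff \cite{BG15} studied increasing chains and complete sets at the infinite levels. Duparc and Vuilleumier \cite{DV20} then proved that the well-quasi-order property fails at the first infinite level, in both possible ways.\footnote{They attribute the main results of \cite{DV20} to Vuilleumier. The subject is taken up again in his thesis \cite{Vui21}, which we have not been able to consult.}

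\begin{introill}
The Wadge order on $\Dw$ has an infinite strictly decreasing sequence.
\end{introill}

\begin{introanti}
The Wadge order on $\Dw$ has an infinite antichain, and even one of size $2^{\aleph_0}$.
\end{introanti}

The antichain of \cite{DV20} is countable. Both results are derived there from a third one, which concerns a class $\Pemb$ of 2-colored posets compared by homomorphisms and a set $\A_\p\subseteq\Pw$ attached to each $\p\in\Pemb$.

\begin{introemb}
The assignment $[\p]\mapsto[\A_\p]$ is an order-embedding of $(\Pemb,\preccurlyeq_c)/{\equiv_c}$ into $(\Dtwo,\leq_w)/{\equiv_w}$.
\end{introemb}

We give simpler proofs of all three theorems. In \cite{DV20}, the two directions of Theorem \ref{embedding} require separate constructions, whose monotonicity is checked in nineteen cases. Here both directions follow by composing with one retraction. Theorems \ref{illfounded} and \ref{antichain} are proved in \cite{DV20} by analyzing a game on two different families of posets, and the complexity of the resulting sets is computed from Selivanov's characterizations of $\mathbf{\Delta}^0_2$ and of the difference hierarchy. Here none of this is needed, and neither is Theorem \ref{embedding}. We write down one family of subsets of $\Pw$ and compare its members by counting. This proves the following stronger statement, in which $X\subseteq^*Y$ means that $X\setminus Y$ is finite.

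\begin{introfin}
There are sets $\B_X\in\Dw$, for $X\subseteq\w$, such that $\B_X\leq_w\B_Y$ if and only if $X\subseteq^*Y$.
\end{introfin}

Several ideas below come from earlier work. The obstruction to reducibility is the one used in \cite[Section 6]{DV20}: longer and longer alternating chains are placed along an infinite path, and a reduction can advance along the path by at most one step at a time. Alternating chains, and sets of finite sets defined by a parity condition, appear in \cite{Sel05}. Ikegami, Schlicht and Tanaka \cite[Theorem 3.4]{IST19} proved the analogue of Theorem \ref{modfin} for the real line, and like them we code a set of integers at positions lying further and further apart. Presenting lattices as retracts of $\Pw$ goes back to Scott \cite{Sco76}, and moving Wadge reductions along a retraction is a standard device; see for instance \cite{MSS15,CMM22}. Our contribution is the choice of the sets in Definition \ref{blocks}, the exact criterion of Lemma \ref{criterion}, and the retraction of Lemma \ref{retraction}. The proofs of the four theorems above use no result from the literature.

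Section 2 contains the notation and a lemma on continuity. Section 3 recalls the class $\Pemb$, and Section 4 proves Theorem \ref{embedding}. Section 5, which depends only on Section 2, proves Theorem \ref{modfin}. Theorems \ref{illfounded} and \ref{antichain} are deduced from it in Sections 6 and 7, and Section 8 lists two questions.

\section{Preliminaries}

\subsection{General notations}

We identify $n\in\w$ with $\{0,\dots,n-1\}$ and put $\w^+=\w\setminus\{0\}$. The size of a set $x$ is $|x|$. Images and preimages are written $f[A]$ and $f^{-1}[A]$. We fix a bijection $(n,i)\mapsto\langle n,i\rangle$ from $\w\times\w$ onto $\w$.

\subsection{Order-theoretic notations}

A map $f$ between posets is \emph{monotone} if $p\leq q$ implies $f(p)\leq f(q)$, and an \emph{order-embedding} if the converse holds as well. For an element $p$ of a poset we let $\Pred(p)=\{q\mid q\leq p\}$. If $q<p$ and nothing lies strictly between them, then $q$ is an \emph{immediate predecessor} of $p$, and $p$ is an \emph{immediate successor} of $q$. A subset of a poset is \emph{bounded} if it has an upper bound.

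A \emph{2-colored poset} $\p$ is a poset $P$ together with a map $c:P\to\{0,1\}$. The letter $c$ is used for every coloring. We write $\p\preccurlyeq_c\q$ if there is a \emph{homomorphism} from $\p$ to $\q$, meaning a monotone map $P\to Q$ that preserves colors. The equivalence relations induced by $\preccurlyeq_c$ and $\leq_w$ are $\equiv_c$ and $\equiv_w$, and their classes are denoted by square brackets.

\subsection{Topological notations}

The space $\Pw$ consists of the subsets of $\w$. Its basic open sets are $\OO_F=\{x\mid F\subseteq x\}$ for finite $F\subseteq\w$, so every open set is upward closed under inclusion. A \emph{reduction} of $\A\subseteq\Pw$ to $\B\subseteq\Pw$ is a continuous $f:\Pw\to\Pw$ with $f^{-1}[\B]=\A$.

A set is in $\Dtwo$ if both it and its complement are countable unions of differences of two open sets. The class $\Dw$, which is contained in $\Dtwo$, consists of the sets
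\[
\bigcup_{k\text{ odd}}\Big(\U_k\setminus\bigcup_{j<k}\U_j\Big)
\]
with $(\U_k)_{k\in\w}$ a sequence of open sets.

\begin{definition}
A map $f$ from $\Pw$ to a poset is \emph{finitary} if it is monotone and every infinite $x\subseteq\w$ has a finite subset $F$ with $f(F)=f(x)$.
\end{definition}

The following standard lemma is all the topology we need.

\begin{lemma}\label{continuity}\leavevmode
\begin{enumerate}
\item Every continuous $f:\Pw\to\Pw$ is monotone.
\item If $f:\Pw\to L$ is finitary and $U\subseteq L$ is upward closed, then $f^{-1}[U]$ is open. In particular, every finitary $f:\Pw\to\Pw$ is continuous.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Let $x\subseteq y$ and $n\in f(x)$. The open set $f^{-1}[\OO_{\{n\}}]$ contains $x$, hence it contains $y$. So $n\in f(y)$.

2. If $f(x)\in U$, take a finite $F\subseteq x$ with $f(F)=f(x)$. Then $x\in\OO_F\subseteq f^{-1}[U]$.
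\end{proof}

\section{The class $\Pemb$}

We recall the objects of \cite[Sections 3 and 4]{DV20}. Every countable poset is taken to have a subset of $\w$ as its underlying set.

\begin{definition}\label{defemb}
A countable 2-colored poset $\p$ belongs to $\Pemb$ if:
\begin{enumerate}
\item[(E1)] it has no infinite strictly increasing sequence;
\item[(E2)] $\Pred(p)$ is finite for every $p\in P$;
\item[(E3)] it has a least element, and every bounded subset has a supremum;
\item[(E4)] the least element has color $0$, and the maximal elements have color $1$;
\item[(E5)] each $p$ of color $1$ has exactly one immediate predecessor $p^-$ and at most one immediate successor, and these have color $0$.
\end{enumerate}
For $\p\in\Pemb$ we put $\A_\p=\{\Pred(p)\mid p\in P,\ c(p)=1\}\subseteq\Pw$.
\end{definition}

In \cite{DV20}, condition (E5) is expressed by three forbidden patterns. By (E2) and (E5), if $c(p)=1$ and $q<p$, then $q\leq p^-$.

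Let $P^\top$ be $P$ with a new greatest element $\top$, and set $c(\top)=0$.

\section{An order-embedding into the Wadge order}

The next lemma shows that $\A_\p$ is the coloring of $P^\top$ pulled back along a retraction. The retraction sends a set to its supremum, except that it sometimes moves one step down.

\begin{lemma}\label{retraction}
For $\p\in\Pemb$ there are a monotone map $e_\p:P^\top\to\Pw$ and a finitary map $r_\p:\Pw\to P^\top$ such that $r_\p\circ e_\p$ is the identity and
\[
x\in\A_\p\iff c\big(r_\p(x)\big)=1\qquad\text{for all }x\in\Pw.
\]
\end{lemma}

\begin{proof}
We drop the subscripts. Put $e(p)=\Pred(p)$ for $p\in P$, and $e(\top)=\w$. Put $s(x)=\sup x$ if $x$ is a bounded subset of $P$, and $s(x)=\top$ otherwise. Both maps are monotone, and $x\subseteq e(s(x))$ for all $x$. By (E2), $s(x)=\top$ whenever $x$ is infinite. It follows that $s\circ e$ is the identity. Define
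\[
r(x)=\begin{cases}
s(x)^- &\text{if }c(s(x))=1\text{ and }x\neq e(s(x)),\\
s(x) &\text{otherwise.}
\end{cases}
\]
Then $r\circ e$ is the identity. The first case gives color $0$, so $c(r(x))=1$ exactly when $c(s(x))=1$ and $x=e(s(x))$, that is, when $x\in\A_\p$.

To see that $r$ is monotone, let $x\subseteq y$ and $p=s(y)$. Since $r(x)\leq s(x)\leq p$, we may assume that $r(y)=p^-$, so that $y\subsetneq e(p)$. If $s(x)<p$, then $r(x)\leq s(x)\leq p^-$. If $s(x)=p$, then $r(x)=p^-$ because $x\neq e(p)$.

Finally, let $x$ be infinite. By (E1), the monotone sequence $\big(s(x\cap n)\big)_{n\in\w}$ is eventually constant. Its final value is not in $P$, since otherwise $x$ would be a bounded subset of $P$. Hence $r(x\cap n)=\top=r(x)$ for large $n$.
\end{proof}

\begin{theorem}\label{embedding}
For all $\p,\q\in\Pemb$ we have $\A_\p\in\Dtwo$, and $\p\preccurlyeq_c\q$ if and only if $\A_\p\leq_w\A_\q$. Thus $[\p]\mapsto[\A_\p]$ is an order-embedding of $(\Pemb,\preccurlyeq_c)/{\equiv_c}$ into $(\Dtwo,\leq_w)/{\equiv_w}$.
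\end{theorem}

\begin{proof}
By Lemma \ref{continuity}, each of the countably many fibers
\[
\{x\mid r_\p(x)=p\}=\{x\mid r_\p(x)\geq p\}\setminus\{x\mid r_\p(x)>p\}
\]
is a difference of two open sets. Both $\A_\p$ and its complement are unions of fibers, so $\A_\p\in\Dtwo$.

Let $\varphi:P\to Q$ be a homomorphism, and extend it by $\varphi(\top)=\top$. The map $f=e_\q\circ\varphi\circ r_\p$ is finitary, hence continuous. Since $r_\q(f(x))=\varphi(r_\p(x))$ has the same color as $r_\p(x)$, it reduces $\A_\p$ to $\A_\q$.

Conversely, let $f$ reduce $\A_\p$ to $\A_\q$. The map $\varphi=r_\q\circ f\circ e_\p:P^\top\to Q^\top$ is monotone, and
\[
c(p)=1\iff e_\p(p)\in\A_\p\iff f(e_\p(p))\in\A_\q\iff c(\varphi(p))=1.
\]
By (E1) and (E4), each $p\in P$ lies below some $p'$ of color $1$. Then $\varphi(p)\leq\varphi(p')<\top$. So $\varphi$ restricts to a homomorphism from $\p$ to $\q$.
\end{proof}

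\section{Reductions between block sets}

\begin{definition}\label{blocks}
Let $h:\w\to\w^+$ be monotone. The \emph{blocks} of $h$ are the sets
\[
B^h_n=\{\langle n,i\rangle\mid i<2h(n)\}\cup\{\langle n+1,0\rangle\}\qquad(n\in\w).
\]
We let $\K_h$ be the collection of all subsets of blocks of $h$, and we define the \emph{block set}
\[
\B_h=\{x\in\K_h\mid |x|\text{ is odd}\}.
\]
\end{definition}

The block $B^h_n$ has odd size $2h(n)+1$. Consecutive blocks share a point, and any other two blocks are disjoint. In particular, a point lies in at most two blocks. Consequently,
\begin{equation}\label{pair}
\text{every infinite }x\subseteq\w\text{ has a two-element subset outside }\K_h.\tag{$*$}
\end{equation}
Indeed, take any $a\in x$, and then another point of $x$ outside the blocks that contain $a$.

\begin{lemma}\label{complexity}
$\B_h\in\Dw$.
\end{lemma}

\begin{proof}
Put $\delta(\emptyset)=\w$, and for $x\neq\emptyset$ put
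\[
\delta(x)=\max\big\{1+|B^h_n\setminus x|\ \big|\ n\in\w,\ x\subseteq B^h_n\big\},
\]
with $\max\emptyset=0$. The value $\delta(x)$ can only decrease as $x$ grows, and it is $0$ exactly when $x\notin\K_h$. By \eqref{pair}, $\delta$ is therefore a finitary map into $(\w+1,\geq)$. Hence the sets $\U_k=\{x\mid\delta(x)\leq k\}$, $k\in\w$, are open.

Blocks have odd size, so $\delta(x)$ has the parity of $|x|$ for every nonempty $x\in\K_h$. Thus $x\in\B_h$ if and only if $\delta(x)$ is an odd integer. In other words, $\B_h=\bigcup_{k\text{ odd}}\big(\U_k\setminus\bigcup_{j<k}\U_j\big)$.
\end{proof}

\begin{lemma}\label{criterion}
For monotone $g,h:\w\to\w^+$,
\[
\B_g\leq_w\B_h\iff\exists d\in\w\ \forall n\in\w\quad g(n)\leq h(n+d).
\]
\end{lemma}

\begin{proof}
$(\Leftarrow)$ The injection $\sigma:\langle n,i\rangle\mapsto\langle n+d,i\rangle$ maps $B^g_n$ into $B^h_{n+d}$. Put $f(x)=\sigma[x]$ for $x\in\K_g$, and $f(x)=\w$ otherwise. This map is monotone because $\K_g$ is downward closed. By \eqref{pair} it is finitary, hence continuous. If $x\in\K_g$, then $f(x)\in\K_h$ and $|f(x)|=|x|$. If $x\notin\K_g$, then $x\notin\B_g$ and $f(x)\notin\B_h$. So $f$ is a reduction.

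$(\Rightarrow)$ Let $f$ reduce $\B_g$ to $\B_h$. By Lemma \ref{continuity}, $f$ is monotone. Since $B^g_n\in\B_g$, we have $f(B^g_n)\in\B_h$, so we can choose $j(n)$ with
\[
f(B^g_n)\subseteq B^h_{j(n)}.
\]

Start from $\emptyset$ and add the points of $B^g_n$ one at a time. Membership in $\B_g$ changes at every step, so the image under $f$ grows strictly at every step. Hence $|B^g_n|\leq|f(B^g_n)|\leq|B^h_{j(n)}|$, which gives
\[
g(n)\leq h(j(n)).
\]

The singleton $\{\langle n+1,0\rangle\}$ belongs to $\B_g$, so its image belongs to $\B_h$ and is nonempty. This singleton is contained in both $B^g_n$ and $B^g_{n+1}$, so its image is contained in both $B^h_{j(n)}$ and $B^h_{j(n+1)}$. These two blocks therefore meet, which gives
\[
j(n+1)\leq j(n)+1.
\]

With $d=j(0)$ we obtain $j(n)\leq n+d$, and so $g(n)\leq h(j(n))\leq h(n+d)$.
\end{proof}

\begin{theorem}\label{modfin}
There are sets $\B_X\in\Dw$, for $X\subseteq\w$, such that $\B_X\leq_w\B_Y$ if and only if $X\subseteq^*Y$.
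\end{theorem}

\begin{proof}
For $k^2\leq n<(k+1)^2$, put
\[
h_X(n)=\begin{cases}k+2&\text{if }k\in X,\\ k+1&\text{if }k\notin X.\end{cases}
\]
The function $h_X$ is monotone. Let $\B_X=\B_{h_X}$, which is in $\Dw$ by Lemma \ref{complexity}. We apply Lemma \ref{criterion} in both directions.

Suppose that $X\setminus Y\subseteq\{0,\dots,m-1\}$, and let $d=m^2$. For $n<d$ we have $h_X(n)\leq m+1\leq h_Y(n+d)$. For $n\geq d$ we have $h_X(n)\leq h_Y(n)\leq h_Y(n+d)$. So $\B_X\leq_w\B_Y$.

Conversely, suppose that $h_X(n)\leq h_Y(n+d)$ for all $n$, and let $k\in X$ with $k\geq d$. Then $k+2=h_X(k^2)\leq h_Y(k^2+d)$. Since $k^2\leq k^2+d<(k+1)^2$, this forces $k\in Y$. So $X\subseteq^*Y$.
\end{proof}

\section{Ill-foundedness of the Wadge order}

\begin{theorem}\label{illfounded}
The Wadge order on $\Dw$ has an infinite strictly decreasing sequence.
\end{theorem}

\begin{proof}
Let $X_m$ be the set of multiples of $2^m$. Then $X_{m+1}\subseteq X_m$, and $X_m\setminus X_{m+1}$ is infinite. By Theorem \ref{modfin}, $\B_{X_0}>_w\B_{X_1}>_w\B_{X_2}>_w\cdots$.
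\end{proof}

Parovi\v{c}enko \cite{Par63} proved that every poset of size at most $\aleph_1$ order-embeds into $\mathcal{P}(\w)/\mathrm{fin}$, the poset induced by $\subseteq^*$. As in \cite{IST19}, his theorem combines with Theorem \ref{modfin} to give more.

\begin{corollary}\label{universal}
Every poset of size at most $\aleph_1$ order-embeds into the Wadge degrees of $\Dw$. In particular, these degrees contain a strictly decreasing sequence of length $\w_1$.
\end{corollary}

\section{Antichains in the Wadge order}

\begin{theorem}\label{antichain}
The Wadge order on $\Dw$ has an infinite antichain, and even one of size $2^{\aleph_0}$.
\end{theorem}

\begin{proof}
Number the finite binary sequences. For $\alpha\in 2^\w$, let $Y_\alpha$ be the set of numbers of the finite initial segments of $\alpha$. These sets are infinite, and any two of them have finite intersection. So $Y_\alpha\not\subseteq^*Y_\beta$ whenever $\alpha\neq\beta$. By Theorem \ref{modfin}, the sets $\B_{Y_\alpha}$ are pairwise incomparable.
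\end{proof}

\section{Open questions}

There are only $2^{\aleph_0}$ sets in $\Dtwo$. Under the continuum hypothesis, Corollary \ref{universal} therefore shows that their degrees order-embed into the degrees of $\Dw$. We do not know whether this hypothesis is needed.

\begin{question}
Does ZFC prove that the Wadge degrees of $\Dtwo$ order-embed into those of $\Dw$?
\end{question}

Duparc and Vuilleumier ask which quasi-Polish spaces have a well-quasi-ordered Wadge order on their Borel subsets \cite[Section 8]{DV20}. The obstruction in Lemma \ref{criterion} uses little more than a row of overlapping alternating chains of unbounded length, which suggests a narrower problem.

\begin{question}
For which $\w$-algebraic domains does $\mathcal{P}(\w)/\mathrm{fin}$ order-embed into the Wadge degrees of the differences of $\w$ open sets?
\end{question}

\begin{thebibliography}{CMM22}

\bibitem[BG15]{BG15}
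V. Becher and S. Grigorieff, \emph{Wadge hardness in Scott spaces and its effectivization}, Math. Structures Comput. Sci. \textbf{25} (2015). arXiv:1311.0331.

\bibitem[CMM22]{CMM22}
R. Carroy, A. Medini and S. M\"uller, \emph{Constructing Wadge classes}, Bull. Symb. Log. \textbf{28} (2022). arXiv:1907.07612.

\bibitem[dB13]{dB13}
M. de Brecht, \emph{Quasi-Polish spaces}, Ann. Pure Appl. Logic \textbf{164} (2013), 356--381.

\bibitem[DV20]{DV20}
J. Duparc and L. Vuilleumier, \emph{The Wadge order on the Scott domain is not a well-quasi-order}, J. Symb. Log. \textbf{85} (2020). Section numbers refer to arXiv:1902.09419.

\bibitem[Her96]{Her96}
P. Hertling, \emph{Unstetigkeitsgrade von Funktionen in der effektiven Analysis}, Ph.D. thesis, FernUniversit\"at Hagen, 1996.

\bibitem[IST19]{IST19}
D. Ikegami, P. Schlicht and H. Tanaka, \emph{Borel subsets of the real line and continuous reducibility}, Fund. Math. \textbf{244} (2019). Theorem numbers refer to arXiv:1709.04234.

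\bibitem[MSS15]{MSS15}
L. Motto Ros, P. Schlicht and V. Selivanov, \emph{Wadge-like reducibilities on arbitrary quasi-Polish spaces}, Math. Structures Comput. Sci. \textbf{25} (2015). arXiv:1204.5338.

\bibitem[Par63]{Par63}
I. I. Parovi\v{c}enko, \emph{A universal bicompact of weight $\aleph$}, Dokl. Akad. Nauk SSSR \textbf{150} (1963), 36--39.

\bibitem[Sch18]{Sch18}
P. Schlicht, \emph{Continuous reducibility and dimension of metric spaces}, Arch. Math. Logic \textbf{57} (2018). arXiv:1703.10144.

\bibitem[Sco76]{Sco76}
D. Scott, \emph{Data types as lattices}, SIAM J. Comput. \textbf{5} (1976), 522--587.

\bibitem[Sel05]{Sel05}
V. Selivanov, \emph{Hierarchies in $\varphi$-spaces and applications}, Math. Log. Q. \textbf{51} (2005), 45--61.

\bibitem[Vui21]{Vui21}
L. Vuilleumier, \emph{Continuous reductions on the Scott domain and decomposability conjecture}, Ph.D. thesis, Universit\'e de Lausanne, 2021.

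\bibitem[Wad84]{Wad84}
W. W. Wadge, \emph{Reducibility and determinateness on the Baire space}, Ph.D. thesis, University of California, Berkeley, 1984.

\end{thebibliography}

\end{document}
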